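# A least-squares proof of the Connelly–Gortler theorem on iterative universal rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler proved that a bar framework is dimensionally rigid if and only if it has an iterated positive semidefinite stress of full total rank. We give a self-contained one-page proof that uses no convex analysis. Replace the bars by stiff springs, and tie the vertices to the corners of a regular simplex. The equilibrium equation then says that the configuration matrix is the inverse of $I+\Omega$, where $\Omega$ is the stress matrix. As the springs stiffen, rescaled limits of this one sequence of stresses give every level of the certificate. The universal rigidity criterion and the tensegrity versions follow.

## 1. The theorem

Let $G$ be a graph on $\{1,\dots,n\}$. We write a configuration of $n$ points in $\mathbb R^D$ as an $n\times D$ matrix $X$ whose rows are the points. Let $\operatorname{col}X$ be its column space, let $\mathbf 1$ be the all-ones vector, and put
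$$S(X)=\operatorname{col}X+\mathbb R\mathbf 1\subseteq\mathbb R^n .$$
The affine span of the points has dimension $\dim S(X)-1$. Throughout, $|\cdot|$ is the Euclidean norm, so $|X|^2=\operatorname{tr}X^TX$.

Let $u_1,\dots,u_n$ be the standard basis of $\mathbb R^n$. The squared length of the edge $e=ij$ is
$$f_e(X)=\operatorname{tr}(X^TA_eX),\qquad A_e=(u_i-u_j)(u_i-u_j)^T .$$
Write $f=(f_e)_e$. Two configurations, in any dimensions, are *equivalent* if they have the same value of $f$.

A *stress* $\omega$ assigns a real number to each edge. Its *stress matrix* is $\Omega=\sum_e\omega_eA_e$, and its *energy* is
$$E(X)=\omega\cdot f(X)=\operatorname{tr}(X^T\Omega X).$$
On a single column, the energy is the quadratic form $E(x)=x^T\Omega x$ on $\mathbb R^n$. In general, $E(X)$ is the sum of this form over the columns of $X$.

Fix points $p_1,\dots,p_n$ that affinely span $\mathbb R^d$. Let $P$ be their matrix, padded with zero columns to size $n\times n$. The framework $(G,P)$ is *dimensionally rigid* if every equivalent configuration has affine span of dimension at most $d$. It is *universally rigid* if every equivalent configuration is congruent to $P$.

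**Definition.** A *chain* for $P$ consists of subspaces
$$\mathbb R^n=V_0\supseteq V_1\supseteq\dots\supseteq V_k\supseteq\operatorname{col}P\qquad(k\ge0)$$
and stress energies $E_1,\dots,E_k$ such that the restriction of $E_i$ to $V_{i-1}$ is nonnegative and has zero set $V_i$.

Every stress energy vanishes at $\mathbf 1$, so every chain has $V_k\supseteq S(P)$.

**Theorem 1 (Connelly–Gortler [5, Theorem 8.1]).** *The framework $(G,P)$ is dimensionally rigid if and only if it has a chain with $\dim V_k=d+1$.*

This is the statement of [5], written one coordinate at a time. An "affine set" in [5] is a set of configurations in $\mathbb R^D$ cut out by linear relations among the points, each with coefficient sum zero. Equivalently, it is the set $V^D$ of matrices with all columns in a subspace $V\ni\mathbf 1$. Its dimension is $D\dim V$. Since energy is a sum over columns, a chain is exactly an "iterated affine set" $\mathcal A_i=V_i^D$ containing the given configuration, together with an "iterated PSD stress". The condition $\dim\mathcal A_k=(d+1)D$ becomes $\dim V_k=d+1$.

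## 2. Earlier proofs, and what is new

Stress energies as certificates of rigidity are due to Connelly [4], and dimensional rigidity is due to Alfakih [1]. The hard half of Theorem 1 is the existence of the chain. The proofs known to me are all forms of the facial reduction of Borwein and Wolkowicz [3].

- **Connelly and Gortler** [5, §§7–8] show that the image of an affine set under $f$ is convex. They identify its relative interior by a constant-rank argument, and take a supporting hyperplane at each level. They give a second derivation through the faces of the cone of squared edge lengths [5, §9].
- **Alfakih** [2] passes to Gram matrices and uses the facial structure of the semidefinite cone. At each level he invokes the semidefinite Farkas lemma.
- **Liu and Pataki** [7, Theorem 2] give the most elementary treatment I know of the corresponding result for general semidefinite systems. They avoid faces, but at each level invoke strong duality for an auxiliary semidefinite program.

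In each proof the stress at each level comes from a quoted separation or duality theorem. That theorem supplies the essential existence statement.

**What is new is the proof in Section 3.** It is simpler in three specific respects.

1. It needs no separation theorem, Farkas lemma or duality, and no convex sets, faces or relative interiors. Beyond linear algebra, it uses only compactness and the vanishing of a gradient at a minimum.
2. There is no new problem to solve at each level. All levels come from one family of unconstrained least-squares problems, which does not refer to the chain.
3. It needs no preliminary facts about dimensional rigidity. That hypothesis is used once, in the last inequality. Disconnected graphs and coincident points need no separate treatment.

Two ideas are borrowed. Penalizing constraints and then normalizing the multipliers is McShane's method for proving the Lagrange multiplier rule [8]; see [6] for a recent conic version. Sremac, Woerdeman and Wolkowicz [9, 10] reach a maximum-rank solution of a semidefinite system along a path of constrained log-determinant problems, and relate the convergence rates of the dual path to the steps of facial reduction. They work within the existing theory of facial reduction.

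The step that I believe to be new is to use the squared distance to a regular simplex as the objective. With this choice, invertibility and positivity come for free, with no barrier function and no cone constraint.

## 3. Proof of Theorem 1

The first lemma is the usual energy argument [4, 5].

**Lemma 2.** *For every chain for $P$ and every $X$ equivalent to $P$, we have $S(X)\subseteq V_k$.*

*Proof.* The columns of $X$ lie in $V_0$. If they lie in $V_{i-1}$, then their $E_i$-energies are nonnegative and sum to $E_i(X)=E_i(P)=0$, so they lie in $V_i$. Finally, $\mathbf 1\in V_k$. ∎

Next we pull the framework toward the regular simplex whose configuration matrix is the identity $I$.

**Lemma 3.** *There are a sequence of symmetric positive definite $n\times n$ matrices $Q_t$ and a sequence of stress matrices $\Omega_t$, with energies $F_t$, such that*

- (a) *$Q_t^{-1}=I+\Omega_t$;*
- (b) *$F_t(P)\le n/4$;*
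- (c) *$Q_t$ converges to a configuration $Q$ equivalent to $P$.*

*Proof.* For $t=1,2,\dots$, let $Q_t$ minimize
$$\Phi_t(X)=|X-I|^2+\frac t2\,|f(X)-f(P)|^2$$
over all $n\times n$ matrices. A minimizer exists because $\Phi_t$ is continuous and tends to infinity with $|X|$. Let $\Omega_t$ and $F_t$ be the matrix and energy of the stress $t\,(f(Q_t)-f(P))$.

(a) The gradient of $f_e$ is $2A_eX$, so
$$0=\tfrac12\nabla\Phi_t(Q_t)=Q_t-I+\Omega_tQ_t .$$
Thus $(I+\Omega_t)Q_t=I$. In particular, $Q_t$ is invertible and symmetric. For a unit vector $a$, the reflection $R=I-2aa^T$ satisfies $f(Q_tR)=f(Q_t)$ and $|Q_tR|=|Q_t|$. Hence
$$0\le\Phi_t(Q_tR)-\Phi_t(Q_t)=2\operatorname{tr}(Q_t-Q_tR)=4\,a^TQ_ta .$$
So $Q_t$ is positive semidefinite and, being invertible, positive definite.

(b) We have $F_t(Q_t)-F_t(P)=t\,|f(Q_t)-f(P)|^2\ge0$. Therefore
$$F_t(P)\le \operatorname{tr}(Q_t\Omega_tQ_t)=\operatorname{tr}(Q_t-Q_t^2)\le n/4,$$
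since $\lambda-\lambda^2\le1/4$ for each eigenvalue $\lambda$ of $Q_t$.

(c) We have $\Phi_t(Q_t)\le\Phi_t(P)=|P-I|^2$. So the matrices $Q_t$ are bounded and $f(Q_t)\to f(P)$. Pass to a convergent subsequence. ∎

**Lemma 4.** *With $Q$ as in Lemma 3, some chain for $P$ has $V_k\subseteq\operatorname{col}Q$.*

*Proof.* Chains exist, since $k=0$ is allowed. Choose one whose last space $V=V_k$ has least dimension. The restrictions to $V$ of all stress energies form a finite-dimensional vector space. Fix a norm on it.

We claim that the restrictions $F_t|_V$ are bounded. If not, then along a subsequence their norms $M_t$ tend to infinity, and $F_t|_V/M_t$ converges to $E|_V\neq0$ for some stress energy $E$. By (a), $F_t(x)\ge-|x|^2$, so $E\ge0$ on $V$. The columns of $P$ lie in $V$, so (b) gives $E(P)\le0$. Hence the zero set of $E|_V$ is a proper subspace of $V$ containing the columns of $P$. This extends the chain and contradicts minimality.

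Now let $x\in V$ and $y\in\ker Q$. By the Cauchy–Schwarz inequality and the claim,
$$(x^Ty)^2\le(x^TQ_t^{-1}x)\,(y^TQ_ty)=\bigl(|x|^2+F_t(x)\bigr)\,(y^TQ_ty)\longrightarrow0 .$$
Thus $V\subseteq(\ker Q)^\perp$, and this equals $\operatorname{col}Q$ because $Q$ is symmetric. ∎

*Proof of Theorem 1.* If a chain has $\dim V_k=d+1$, then Lemma 2 gives $\dim S(X)\le d+1$ for every equivalent $X$. So $(G,P)$ is dimensionally rigid.

Conversely, suppose $(G,P)$ is dimensionally rigid. Since $Q$ is equivalent to $P$, the chain of Lemma 4 satisfies
$$d+1=\dim S(P)\le\dim V_k\le\dim S(Q)\le d+1. \qquad ∎$$

## 4. The rank form and universal rigidity

The proof of the main theorem is complete. This section and the next derive the companion statements of [5].

**The rank form** [5, Corollary 8.1.1]. Let $r_i$ be the rank of $E_i$ on $V_{i-1}$, which is the rank of the "restricted stress matrix" of [5]. Then $r_i=\dim V_{i-1}-\dim V_i$. So the condition $\dim V_k=d+1$ is the same as
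$$r_1+\dots+r_k=n-d-1 .$$
After deleting the levels with $r_i=0$, we have $k\le n-d-1$.

**Universal rigidity.** A set of edges *lies on a conic at infinity* if some nonzero symmetric $d\times d$ matrix $C$ satisfies $(p_i-p_j)^TC(p_i-p_j)=0$ for every edge $ij$ in the set. The following deduction is standard.

**Corollary 5 ([5, Corollary 8.1.2]).** *The framework $(G,P)$ is universally rigid if and only if it has a chain with $\dim V_k=d+1$ and its edges do not lie on a conic at infinity.*

*Proof.* Assume the two conditions, and let $X$ be equivalent to $P$. By Lemma 2, $S(X)\subseteq V_k=S(P)$. So the points of $X$ are $Mp_i+b$ for some matrix $M$ and vector $b$. The quadratic form of $M^TM-I$ vanishes on every edge vector. Hence $M^TM=I$, and $X$ is congruent to $P$.

Conversely, universal rigidity implies dimensional rigidity, so the chain exists. Suppose the form of a symmetric matrix $C$ vanishes on all edge vectors. For small $\varepsilon>0$, the points $(I+\varepsilon C)^{1/2}p_i$ form an equivalent, and therefore congruent, configuration. So the form vanishes on all differences $p_i-p_j$. Polarization gives $(p_i-p_1)^TC(p_j-p_1)=0$ for all $i,j$. These vectors span $\mathbb R^d$, so $C=0$. ∎

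**Remark.** Lemmas 2–4 hold for every framework. They give $S(X)\subseteq V_k\subseteq S(Q)$ for every equivalent $X$, so every equivalent configuration is an affine image of $Q$. In the proof of Lemma 3(c), we may replace $P$ by any equivalent $n\times n$ matrix $X$, which gives $|Q-I|\le|X-I|$. Thus the largest possible dimension is attained by a realization nearest to the regular simplex.

## 5. Tensegrities

In a tensegrity, each edge is a bar, a cable or a strut. Put $\sigma_e=0,1,-1$ in these three cases, and let $T$ be the set of cables and struts. A configuration is *feasible* if, compared with $P$, its bars have the same length, its cables are no longer, and its struts are no shorter. Dimensional and universal rigidity are defined with "feasible" in place of "equivalent".

A chain with stresses $\omega^1,\dots,\omega^k$ is *proper* if $\sigma_e\omega^i_e\ge0$ for all $i$ and $e$. An edge $e$ is *stressed* if $\omega^i_e\ne0$ for some $i$.

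**Theorem 6 ([5, Theorem 12.1 and Corollary 12.1.1]).** *A tensegrity is dimensionally rigid if and only if it has a proper chain with $\dim V_k=d+1$. It is universally rigid if and only if it has such a chain for which the set of bars and stressed edges does not lie on a conic at infinity.*

*Proof. Sufficiency.* For a proper chain and a feasible $X$, every term of
$$E_i(X)=E_i(X)-E_i(P)=\sum_e\omega^i_e\,\bigl(f_e(X)-f_e(P)\bigr)$$
is nonpositive. If the columns of $X$ lie in $V_{i-1}$, then also $E_i(X)\ge0$. So every term vanishes, and the columns lie in $V_i$. By induction, $S(X)\subseteq V_k$ and every stressed edge keeps its length. Both conclusions now follow as in Theorem 1 and Corollary 5.

*Necessity.* The proofs of Lemmas 3 and 4 use nothing about the matrices $A_e$ except that they are symmetric. Apply them on $\mathbb R^n\oplus\mathbb R^T$ to the square matrix $P\oplus0$ and the quadratic forms
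$$\hat f_e(x,s)=f_e(x)+\sigma_es_e^2 ,$$
where the last term is omitted for bars. We obtain a matrix $\hat Q$ with $\hat f(\hat Q)=f(P)$, and a chain $(\hat V_i,\omega^i)$ with $\hat V_k\subseteq\operatorname{col}\hat Q$.

Let $Q$ consist of the first $n$ rows of $\hat Q$, and let $z_e$ be the row indexed by $e\in T$. The bars keep their lengths in $Q$, and
$$f_e(Q)+\sigma_e|z_e|^2=f_e(P)\qquad(e\in T).$$
So $Q$ is feasible.

The energy of $\omega^i$ on the enlarged space splits as $E_i(x)+\sum_{e\in T}\sigma_e\omega^i_es_e^2$. By induction on $i$,
$$\hat V_i=V_i\oplus\mathbb R^{T_i},\qquad T_i=\{e\in T:\omega^1_e=\dots=\omega^i_e=0\},$$
where $(V_i,E_i)$ is a chain for $P$, and $\sigma_e\omega^i_e\ge0$ for $e\in T_{i-1}$.

For $i=2,\dots,k$ in turn, add to $\omega^i$ a large positive multiple of the already modified $\omega^{i-1}$. This changes neither $E_i$ on $V_{i-1}$ nor $\omega^i$ on $T_{i-1}$. It makes $\sigma_e\omega^i_e>0$ for all $e\in T\setminus T_i$. The chain is now proper, and its unstressed cables and struts are exactly those in $T_k$.

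If the tensegrity is dimensionally rigid, then $S(P)\subseteq V_k\subseteq\operatorname{col}Q$ gives $\dim V_k=d+1$.

If it is universally rigid, then in addition $Q$ is congruent to $P$, so every $z_e$ is zero. Since $0\oplus\mathbb R^{T_k}\subseteq\operatorname{col}\hat Q$, this forces $T_k=\emptyset$. Thus every edge is a bar or is stressed. The underlying bar framework is also universally rigid, so by Corollary 5 its edges do not lie on a conic at infinity. ∎

## References

Statement numbers refer to the arXiv versions.

1. A. Y. Alfakih, On dimensional rigidity of bar-and-joint frameworks, *Discrete Appl. Math.* 155 (2007), 1244–1253.
2. A. Y. Alfakih, On Farkas lemma and dimensional rigidity of bar frameworks, arXiv:1405.2301.
3. J. M. Borwein and H. Wolkowicz, Facial reduction for a cone-convex programming problem, *J. Austral. Math. Soc.* 30 (1981), 369–380.
4. R. Connelly, Rigidity and energy, *Invent. Math.* 66 (1982), 11–33.
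5. R. Connelly and S. J. Gortler, Iterative universal rigidity, *Discrete Comput. Geom.* 53 (2015), 847–877; arXiv:1401.7029.
6. G. Haeser and D. O. Santos, On the existence of Lagrange multipliers in nonlinear conic programming, preprint, Optimization Online, 2026.
7. M. Liu and G. Pataki, Exact duality in semidefinite programming based on elementary reformulations, *SIAM J. Optim.* 25 (2015); arXiv:1406.7274.
8. E. J. McShane, The Lagrange multiplier rule, *Amer. Math. Monthly* 80 (1973), 922–925.
9. S. Sremac, H. J. Woerdeman and H. Wolkowicz, Complete facial reduction in one step for spectrahedra, arXiv:1710.07410.
10. S. Sremac, H. J. Woerdeman and H. Wolkowicz, Error bounds and singularity degree in semidefinite programming, *SIAM J. Optim.* 31 (2021); arXiv:1908.04357.
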